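\documentclass[leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}{Question}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Entropy rate of a product of independent processes\\
without ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ and $\Y$ be independent, finitely-valued stationary processes,
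with $\Y$ binary. Ku\l{}aga-Przymus and Lema\'nczyk found two formulas for
the relative entropy rate $\HH(\X\cdot\Y\mid\Y)$ in terms of the returns of
$\Y$ to $1$. We derive both from one short computation with the chain rule,
followed, for the second formula, by a rearrangement of a sum. The proof
uses no ergodic theorem and no induced system. It also shows that the
second formula, stated originally for ergodic $\Y$, holds without this
assumption.
\end{abstract}

\tableofcontents

\section{Background and main results}

The main theorem of Ku\l{}aga-Przymus and Lema\'nczyk
\cite[Theorem~1.7]{KL} computes two quantities attached to a stationary
signal that is erased at random times:
\begin{enumerate}[label=(\Alph*)]
\item the entropy that survives,
\item the entropy that is lost.
\end{enumerate}
Our aim is a simpler proof of this theorem. After recalling where the
problem comes from, we state the theorem and one of its consequences, and
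translate it into the language of random subsets of $\Z$. The proof
occupies Section~\ref{se:proof}. The appendix, on which nothing depends,
relates its steps to classical formulas of ergodic theory.

\subsection{Filtering and \texorpdfstring{$\mathscr{B}$}{B}-free systems}

Furstenberg \cite{Fu} asked when a stationary signal $\X$ can be read off
from $\X+\Y$, where $\Y$ is an independent noise; see also \cite{FPW}. In
the variant studied in \cite{KL}, the noise is binary and one receives
\[
\M=\X\cdot\Y=(X_iY_i)_{i\in\Z},
\]
so that $X_i$ is wiped out whenever $Y_i=0$. Such products also occur in
the dynamics of $\mathscr{B}$-free integers, i.e.\ of integers with no
divisor in a given set $\mathscr{B}\subset\N$. There the law of $\Y$ is the
Mirsky measure, which has zero entropy. In that setting, questions of the
following kind were raised in \cite{KLW}.

\begin{Question}\label{Q1}
How can the entropy rate of $\M$ be computed from the laws of $\X$ and $\Y$?
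\end{Question}

\begin{Question}\label{Q2}
When is it strictly smaller than the entropy rate of $\X$?
\end{Question}

\subsection{Main technical result}

Processes are real and indexed by $\Z$, intervals consist of integers, and
$X_F=(X_i)_{i\in F}$ for $F\subset\Z$. We write $\HH$ for Shannon entropy,
with $\HH(X_\emptyset)=0$. With $I=[1,n]$, the entropy rate and the
relative entropy rate are
\[
\HH(\X)=\lim_{n\to\infty}\frac1n\HH(X_I),\qquad
\HH(\M\mid\Y)=\lim_{n\to\infty}\frac1n\HH(M_I\mid Y_I).
\]
Following \cite{KL}, a pair of stationary processes $(\X,\Y)$ is called
\emph{good} if:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $\X$ has finitely many values, $Y_i\in\{0,1\}$, and
$\PP(Y_0=1)>0$;
\item\label{ii} $\X$ and $\Y$ are independent;
\item\label{iii} the set $D=\{i\in\Z: Y_i=1\}$ is almost surely unbounded
from above and from below.
\end{enumerate}
Condition \ref{iii} says that the \emph{return times} are well defined.
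They are the elements of $D$, numbered so that
\[
\dots<R_{-2}<R_{-1}<0\le R_0<R_1<\dots
\]
By $\E_{Y_0=1}$ we mean expectation conditioned on $\{Y_0=1\}$; on this
event $R_0=0$.

\begin{theo}[answer to Question~\ref{Q1}; cf.\ {\cite[Theorem~1.7]{KL}}]
\label{main}
Every good pair $(\X,\Y)$ satisfies:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A}
$\HH(\M\mid\Y)=\PP(Y_0=1)\,\E_{Y_0=1}
\HH\big(X_0\mid X_{\{r_{-1},r_{-2},\dots\}}\big)\big|_{r_i=R_i}$,
\item\label{B}
$\HH(\M\mid\Y)=\HH(\X)-\PP(Y_0=1)\,\E_{Y_0=1}
\HH\big(X_{[1,r_1-1]}\mid X_{(-\infty,0]},X_{\{r_1,r_2,\dots\}}\big)
\big|_{r_i=R_i}$.
\end{enumerate}
\end{theo}

The entropies on the right are first evaluated for fixed integers $r_i$,
and the random times $R_i$ are substituted afterwards. In \cite{KL}, part
\ref{B} carries the extra hypothesis that $\Y$ is ergodic.

\begin{rema}[comparison with the original proof]
In \cite[Section~2.2]{KL} the two parts are proved separately. Part \ref{A}
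is obtained there from the chain rule and a passage to the limit, and our
argument for it rests on the same idea. The difficulty lies in part
\ref{B}. For this, \cite{KL} cuts a long interval at the return times and
shows that the normalized sum over the gaps converges almost surely. That
requires Birkhoff's theorem, estimates for two incomplete gaps, the
invariance and ergodicity of the induced measure, Maker's ergodic theorem
\cite{Ma} applied to upper and lower approximations of the summands, Kac's
lemma to dominate them, and a lemma transferring the convergence from
$\{Y_0=1\}$ to the whole space.

Here we cut the interval into single sites and take expectations before
the limit. The summands are then bounded and their number is not random,
so the computation that gives \ref{A} gives the lost entropy as well. The
gaps enter only at the end, through an exact identity.
\end{rema}

\begin{rema}[related work]
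Entropy rates of products are also treated in Lema\'nczyk's thesis
\cite{Le}, whose full text we have not seen. A formula for jointly
stationary, possibly dependent processes appears in
\cite[Proposition~A.2]{KLR}. The only earlier proof of \ref{B} known to us
is the one in \cite{KL}.

Both devices used below are classical. The averaging in
Lemma~\ref{lemma} is the one behind Pinsker's formula and Kieffer's random
order formula \cite{Ki}; the closest model is the proof of Theorem~3.1 in
Alpeev, Meyerovitch and Ryu \cite{AMR}. The rearrangement \eqref{kac} is
the usual proof of Kac's formula \cite{Ka}. Our contribution is to notice
that these two devices suffice. We carry out both in full.
\end{rema}

\subsection{A consequence of the main technical result}

The process $\X$ is \emph{bilaterally deterministic} \cite{OW} if all the
numbers
\[
c_k=\HH\big(X_{[1,k]}\mid X_{\Z\setminus[1,k]}\big),\qquad k\ge1,
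\]
vanish. On the event $\{Y_0=1,\,R_1>k\}$, the entropy under the expectation
in \ref{B} is at least $c_k$, because $[1,R_1-1]$ contains $[1,k]$ and no
conditioning index lies in $[1,k]$. Also, $\HH(\Y)=0$ implies
$\HH(\M)=\HH(\M\mid\Y)$, since
$0\le \HH(M_I)-\HH(M_I\mid Y_I)\le\HH(Y_I)$. This reasoning, taken from
\cite{KL}, now yields \cite[Corollary~1.17]{KL} without ergodicity.

\begin{coro}[partial answer to Question~\ref{Q2}]
If $(\X,\Y)$ is good and $\HH(\Y)=0$, then
\[
\HH(\X)-\HH(\M)\ge c_k\,\PP(Y_0=1,\,R_1>k)\qquad\text{for all }k\ge1.
\]
In particular, $\HH(\M)<\HH(\X)$ if all these probabilities are positive
and $\X$ is not bilaterally deterministic.
\end{coro}

\subsection{Dictionary between processes and random sets}

For a finite set $F\subset\Z$ and any $G\subset\Z$, possibly meeting $F$,
put
\[
h(F\mid G)=\HH(X_F\mid X_G),\qquad h(F)=h(F\mid\emptyset),\qquad
G_{<k}=\{i\in G:i<k\}.
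\]
We abbreviate $h(\{k\}\mid G)$ to $h(k\mid G)$. The proof uses only the
following basic properties of entropy (see \cite[Chapter~14]{Gl}).
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{chain} \emph{Chain rule:}
$h(F\mid G)=\sum_{k\in F}h(k\mid F_{<k}\cup G)$. If $G\subset F$, then
$h(F)=h(G)+h(F\mid G)$.
\item\label{mono} \emph{Monotonicity:}
$0\le h(k\mid G')\le h(k\mid G)\le\HH(X_0)$ for $G\subset G'$. If $k\in G$,
then $h(k\mid G)=0$.
\item\label{cont} \emph{Continuity:}
$h(F\mid G\cap[-m,m])\to h(F\mid G)$ as $m\to\infty$.
\item\label{shift} \emph{Stationarity of $\X$:}
$h(F-k\mid G-k)=h(F\mid G)$ for $k\in\Z$.
\end{enumerate}
The function $h$ is deterministic, and by \ref{cont} it is Borel in
$G\in\{0,1\}^\Z$. Substituting random sets into it therefore gives a random
variable, just as in Theorem~\ref{main}.

The stationarity of $\Y$ means that $D-k$ has the same law as $D$ for every
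$k$. Independence is needed only for the identity
\begin{equation}\label{dict}
\HH(M_I\mid Y_I)=\sum_{F\subset I}\PP(D\cap I=F)\,h(F)=\E\,h(D\cap I).
\end{equation}
Indeed, knowing $Y_I$ amounts to knowing $D\cap I$. Given $D\cap I=F$, the
vector $M_I$ is $X_F$ padded with zeros, and by \ref{ii} this conditioning
does not change the law of $X_F$.

\section{Examples, proofs and comments}

\subsection{Two examples with an i.i.d.\ signal}

In both examples, $\X$ is i.i.d.\ with $\HH(X_0)=1$, and $p=\PP(Y_0=1)$.

\begin{exam}
For a good pair, the right-hand sides of \ref{A} and \ref{B} are $p$ and
$1-p\,\E_{Y_0=1}(R_1-1)$. Their equality is Kac's lemma,
$p\,\E_{Y_0=1}R_1=1$. So Theorem~\ref{main} contains that lemma, which
explains the presence of step \eqref{kac} below.
\end{exam}

\begin{exam}\label{ex}
Let $\Y$ be independent of $\X$ and identically $0$ or identically $1$,
each with probability $\frac12$. Then $\HH(\M\mid\Y)=\frac12$, while the
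right-hand side of \ref{B} equals $1$. Thus \ref{iii}, unlike ergodicity,
cannot be dropped.
\end{exam}

\subsection{Proof of the main technical result
(Theorem~\ref{main})}\label{se:proof}

\begin{lema}\label{lemma}
Let $U,V$ be random subsets of $\Z$ such that $(U-k,V-k)$ has the same law
as $(U,V)$ for every $k\in\Z$. Then, with $I=[1,n]$,
\[
\lim_{n\to\infty}\frac1n\,\E\,h(U\cap I\mid V\cap I)
=\E\big[\ind{0\in U}\,h(0\mid U_{<0}\cup V)\big].
\]
\end{lema}

\begin{proof}
For $J\subset\Z$, let
$\varphi(J)=\E\big[\ind{0\in U}\,h(0\mid (U_{<0}\cup V)\cap J)\big]$. We
must show that the limit is $\varphi(\Z)$. By \ref{chain},
\[
\E\,h(U\cap I\mid V\cap I)
=\sum_{k=1}^n\E\big[\ind{k\in U}\,h(k\mid (U_{<k}\cup V)\cap I)\big]
=\sum_{k=1}^n\varphi(I-k),
\]
where we translated the $k$-th term by $-k$, using \ref{shift} and the
assumption on $(U,V)$. By \ref{mono}, each term lies between $\varphi(\Z)$
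and $\HH(X_0)$. If $m<k\le n-m$, then $I-k\supset[-m,m]$, so the $k$-th
term is at most $\varphi([-m,m])$. Hence, for all $m,n\ge1$,
\[
\varphi(\Z)\le\frac1n\,\E\,h(U\cap I\mid V\cap I)
\le\varphi([-m,m])+\frac{2m}{n}\HH(X_0).
\]
Let $n\to\infty$ and then $m\to\infty$. By \ref{cont} and bounded
convergence, $\varphi([-m,m])\to\varphi(\Z)$.
\end{proof}

\subsubsection{Part (A)}

By \eqref{dict} and Lemma~\ref{lemma} with $(U,V)=(D,\emptyset)$,
\begin{equation}\label{kept}
\HH(\M\mid\Y)=\E\big[\ind{0\in D}\,h(0\mid D_{<0})\big].
\end{equation}
Since $\{0\in D\}=\{Y_0=1\}$ and $D_{<0}=\{R_{-1},R_{-2},\dots\}$, this is
\ref{A}. \qed

\subsubsection{Part (B)}

By \ref{chain}, $h(I)=h(D\cap I)+h(I\mid D\cap I)$. Take expectations,
divide by $n$ and let $n\to\infty$. By \eqref{dict} and Lemma~\ref{lemma}
with $(U,V)=(\Z,D)$,
\begin{equation}\label{lost}
\HH(\X)=\HH(\M\mid\Y)+\E\,g(D),\qquad\text{where }
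g(G)=h(0\mid\Z_{<0}\cup G).
\end{equation}

It remains to group the sites into gaps. On $\{Y_0=1\}$ we have
$(-\infty,0]\cup\{R_1,R_2,\dots\}=\Z_{<1}\cup D$. So on this event, the
entropy under the expectation in \ref{B} is
\[
\Gamma=h\big([1,R_1-1]\mid\Z_{<1}\cup D\big)
=\sum_{j=1}^{R_1}h(j\mid\Z_{<j}\cup D)
=\sum_{j=1}^{R_1}g(D-j).
\]
Here we used \ref{chain} and then \ref{shift}; the added term $j=R_1$ is
zero because $R_1\in D$. For $j\ge1$,
\[
\{Y_0=1,\ R_1\ge j\}=\{\max D_{<j}=0\}=\{\max\,(D-j)_{<0}=-j\}.
\]
As $g\ge0$ and $D-j$ has the same law as $D$, we get
\begin{equation}\label{kac}
\begin{split}
\PP(Y_0=1)\,\E_{Y_0=1}\Gamma
&=\sum_{j\ge1}\E\big[\ind{\max\,(D-j)_{<0}=-j}\,g(D-j)\big]\\
&=\sum_{j\ge1}\E\big[\ind{\max D_{<0}=-j}\,g(D)\big]=\E\,g(D).
\end{split}
\end{equation}
The last equality holds because $D_{<0}\neq\emptyset$ almost surely, by
\ref{iii}. Substituting \eqref{kac} into \eqref{lost} gives \ref{B}. \qed

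\subsection{General setting: the role of assumption (iii)}

Assume only \ref{i} and \ref{ii}. The events $\{\min D=k\}$, $k\in\Z$, are
disjoint and equally likely, hence null, and the same goes for
$\{\max D=k\}$. So, almost surely, $D$ is either empty or unbounded on both
sides. In particular, the return times are defined almost surely on
$\{Y_0=1\}$.

The proof above is unchanged, except that the last sum in \eqref{kac} now
equals $\E\,g(D)-\PP(D=\emptyset)\,g(\emptyset)$. Moreover,
$g(\emptyset)=\HH(\X)$ by Lemma~\ref{lemma} with $(U,V)=(\Z,\emptyset)$.
Therefore \ref{A} remains true, and \ref{B} holds with
$\PP(D\ne\emptyset)\,\HH(\X)$ in place of $\HH(\X)$. This agrees with
Example~\ref{ex}.

\appendix
\section{Ergodic theory viewpoint}

For a finitely-valued stationary process, the Kieffer--Pinsker formula
\cite[Theorem~3.1]{AMR} says that
\[
\HH(\X)=\E\,h\big(0\mid\{i:i\prec0\}\big)
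\]
for every random total order $\prec$ on $\Z$ with translation-invariant
law. Consider the order that lists $D$ first and $\Z\setminus D$ second,
each from left to right. The past of $0$ is $D_{<0}$ if $0\in D$, and
$\Z_{<0}\cup D$ otherwise. The first case contributes the right-hand side
of \eqref{kept}, and the second contributes $\E\,g(D)$. So the surviving
and the lost entropy are the two parts of a single random order formula.

Identity \eqref{kac} then integrates $g$ column by column over the
Kakutani skyscraper with base $\{Y_0=1\}$. All that is needed for this is
that the skyscraper fills the space. That is the content of \ref{iii}, and
it is the reason why ergodicity plays no role.

\end{document}
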